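\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Norm}{\mathsf{N}}
\DeclareMathOperator{\spin}{sp}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{Th}{Theorem}[section]
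\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem*{cor*}{Corollary}
\newtheorem*{hyp}{Hypothesis (SC)}

\begin{document}
\title{On the least $p$-rank of the class group of $\QQ(\zeta_p,N^{1/p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, regular or not, and let $N\equiv1\pmod p$ be prime.
We show that the class group of $\QQ(\zeta_p,N^{1/p})$ has $p$-rank exactly $(p-1)/2$ if and only if none of $p-2$ explicit numbers is a $p$-th power modulo $N$.
The same numbers give sharper upper and lower bounds for the $p$-rank.
We also replace the known linear lower bound in terms of the $p$-rank for $\QQ(N^{1/p})$ by a quadratic one; for $p=5$ this proves inequalities previously seen only in computations.
Finally, assuming a conjecture on short character sums, we show that the rank $(p-1)/2$ occurs with density $(1-1/p)^{p-2}$ whenever $p$ satisfies Vandiver's conjecture.
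\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{\textsc{Background and motivation}}
Let $p$ be an odd prime and $K=\QQ(\zeta_p)$.
E.~Kummer's criterion decides whether $p$ divides the class number of $K$ by testing a short list of Bernoulli numbers.
One would like criteria of the same kind for the fields $F=\QQ(N^{1/p})$ and $L=\QQ(\zeta_p,N^{1/p})$, where $N\equiv1\pmod p$ is prime.
Write $r_K,r_F,r_L$ for the $p$-ranks of the three class groups.

The rank $r_F$ was studied by K.~Iimura \cite{Iim}, following J.-F.~Jaulent \cite{Jau}, and later by F.~Calegari--M.~Emerton \cite{CE}, E.~Lecouturier \cite{Lec}, and K.~Schaefer--E.~Stubley \cite{SS}.
Two families of elements of $\FF_N^\times$ appear in this subject.
Put $m=(N-1)/p$, choose $f\in\FF_N^\times$ of order $p$, and set
\[
U_k=\prod_{a=1}^{p-1}(1-f^a)^{a^{p-1-k}},\qquad
S_i=\prod_{a=1}^{p-1}\bigl((am)!\bigr)^{a^i}.
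\]
Let $\alpha$ be the number of $p$-th powers among $U_2,U_4,\dots,U_{p-3}$.

For the Galois closure $L$, U.~Asarhasa, R.~Gambheera, D.~Kundu, E.~Nunez Lon-wo, and A.~Sheth \cite{AGKNS} proved that $\frac{p-1}2\le r_L\le\frac32(p-1)^2+pr_K$.
For regular $p$ they obtained
\begin{equation}\label{old}
\frac{p-1}2+\alpha\le r_L\le(p-1)\Bigl(\frac{p-1}2+\alpha\Bigr),
\qquad r_L\ge\frac{p-7}2+2r_F,
\end{equation}
as well as finer bounds in terms of Selmer groups.
(Their $\mathcal M_{p-1-k}$ is our $U_k$.)
None of their upper bounds is ever smaller than $(3p-5)/2$, so these cannot detect when $r_L=(p-1)/2$.
For $p=3$ an exact criterion is known \cite{CE,Ger,AGKNS}, and \cite{AGKNS} deduces that $r_L=1$ for two thirds of the primes $N\equiv4,7\pmod9$.

\subsubsection*{\textsc{Our results and proof techniques}}
One more invariant is needed, namely
\[
S_*=\begin{cases}p&\text{if }N\not\equiv1\pmod{p^2},\\ S_{p-2}&\text{if }N\equiv1\pmod{p^2}.\end{cases}
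\]

\subsubsection*{\underline{An exact criterion}}
Our first theorem extends the criterion for $p=3$ to all odd primes.

\begin{lthm}\label{A}
Let $p$ be any odd prime.
Then $r_L=\frac{p-1}2$ if and only if none of the $p-2$ numbers
\[
U_2,U_4,\dots,U_{p-3},\qquad S_1,S_3,\dots,S_{p-4},\qquad S_*
\]
is a $p$-th power in $\FF_N^\times$.
\end{lthm}

\subsubsection*{\underline{Explicit upper and lower bounds}}
Let $\beta$ be the number of $p$-th powers among $S_1,S_3,\dots,S_{p-4},S_*$.
Let $\gamma$ count the odd $i\in[1,p-4]$ for which $S_i$ and $U_{i+1}$ are both $p$-th powers.
Let $\gamma'$ count the odd $i\in[3,p-4]$ for which $S_i$ and $U_{p-i}$ are both $p$-th powers.

\begin{lthm}\label{B}
For every odd prime $p$,
\[
\frac{p-1}2+\alpha\le r_L\le\frac{p-1}2+\alpha+(p-2)(\beta+\gamma)+pr_K .
\]
If $p$ is regular, then also $r_L\ge\frac{p-1}2+\alpha+\beta+\gamma-\gamma'$.
\end{lthm}

The upper bound is at most $(p-1)(\frac{p-1}2+\alpha)+pr_K$, so the first part of \eqref{old} is both refined and extended to irregular primes.
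If $p$ is regular and $\beta=0$, the bounds meet and $r_L=\frac{p-1}2+\alpha$.
For regular $p$ one can also compare with the Selmer bounds of \cite{AGKNS}, evaluated by means of \cite[\S5]{SS}.
Our upper bound is smaller by $p-2$ unless $S_*$ is a $p$-th power, in which case the two agree.
Of the terms counted by $\beta+\gamma-\gamma'$, their explicit lower bound contains only the one from $S_1$.

Next, the linear inequality in \eqref{old} can be made quadratic.

\begin{lthm}\label{C}
Let $p$ be any odd prime, and suppose that $s=r_F-r_K$ is positive (for regular $p$ this always holds, with $s=r_F$).
Then
\[
r_L\ge\frac{p-1}2+\frac23(s^2-1).
\]
\end{lthm}

\begin{cor*}[Corollary~\ref{five}]
Let $p=5$.
If $r_F=1,2,3$, then $r_L\ge2,4,8$ respectively.
Moreover, $r_L=3$ if and only if $U_2$ is a fifth power in $\FF_N^\times$ and neither $S_1$ nor $S_*$ is.
\end{cor*}

The bounds $2,4,8$ were observed numerically in \cite{AGKNS}, where $2,3,6$ were proved.

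As in \cite{Jau,Iim,Lec}, we study the class group through the action of $\Gal(L/\QQ)$.
It breaks into strings of consecutive powers of the Teichm\"uller character.
Genus theory says where the strings begin, and ambiguous classes limit where they end.
Using both constraints together gives Theorem~\ref{C}.
For Theorems~\ref{A} and \ref{B} there are two further steps.
We treat the irregular eigenspaces with Gauss sums, and we treat the string beginning at the trivial character by computing the Fermat quotient of a Kolyvagin derivative.

\subsubsection*{\underline{A conditional density theorem}}
In general the $S_i$ are governed by spins of prime ideals, in the sense of J.~Friedlander--H.~Iwaniec--B.~Mazur--K.~Rubin \cite{FIMR}.
We assume the analogue, for characters of order $p$, of their Conjecture $C_n$ for all $n$.

\begin{hyp}
For every $A\ge1$ there is $\delta>0$ such that $\sum_{t\in I}\chi(t)\ll_{A,p}T^{1-\delta}$ for all intervals $I$ of length at most $T$ and all Dirichlet characters $\chi$ of order $p$ and modulus at most $T^A$.
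\end{hyp}

\begin{lthm}\label{D}
Let $h^+$ be the class number of $\QQ(\zeta_p+\zeta_p^{-1})$.
If $p\mid h^+$, then $r_L>\frac{p-1}2$ for every $N$.
If $p\nmid h^+$ and \textup{(SC)} holds, then the primes with $r_L=\frac{p-1}2$ have natural density
\[
\Bigl(1-\frac1p\Bigr)^{p-2}
\]
among the primes $N\equiv1\pmod p$.
The relative density is the same within each of the cases $N\equiv1$ and $N\not\equiv1\pmod{p^2}$.
\end{lthm}

Thus, under (SC), the lower bound $(p-1)/2$ is attained exactly when Vandiver's conjecture holds for $p$.
For $p=3$ the density is the value $2/3$ predicted in \cite{AGKNS}.
For $p=5$ it is $64/125$, rather than the value $8/15$ suggested there.

\subsubsection*{\textsc{Future directions}}
Theorems~\ref{A}--\ref{C} are unconditional.
We have not been able to remove (SC) from Theorem~\ref{D}; it enters only in Lemma~\ref{typeI}.
We also leave open whether the upper bound $(p-1)(p-2)$ is attained for regular $p\ge5$, and whether $r_L$ can exceed $10$ when $p=5$.

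\subsubsection*{\textsc{Organization}}
Section~\ref{prelim} fixes notation and collects facts on units and Gauss sums.
Section~\ref{cft} proves Theorems~\ref{A}--\ref{C}, and Section~\ref{spins} proves Theorem~\ref{D}.

\section{Preliminaries}\label{prelim}

Write $\zeta=\zeta_p$ and $G=\Gal(L/K)=\langle\tau\rangle$.
Identify $\Delta=\Gal(L/F)$ with $\Gal(K/\QQ)=\{\sigma_a:\zeta\mapsto\zeta^a\}$, and let $\omega$ be the Teichm\"uller character.
For a $\ZZ_p[\Delta]$-module, a subscript $j$ denotes the $\omega^j$-eigenspace or the projection to it.
Such subscripts are read modulo $p-1$.
The group $\Delta$ acts on $G$ by $\omega$.

Let $\cA$ and $\cC$ be the $p$-class groups of $L$ and $K$, and put $c_j=\rk_p\cC_j$.
Then $\cA_0$ is the $p$-class group of $F$.
The primes ramified in $L/K$ are those above $N$, together with the prime above $p$ if $p\nmid m$; see \cite[\S2]{AGKNS}.

Let $\fn\mid N$ be the prime of $K$ with $\zeta\equiv f\pmod\fn$, and let $\fN$ be the prime of $L$ above it.
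Let $v$ be the valuation of $K_\fn=\QQ_N$.
Define a homomorphism $\log:\QQ_N^\times\to\FF_p$ by
\[
\log N=0,\qquad u^m\equiv f^{\log u}\pmod N\quad(u\in\ZZ_N^\times).
\]
Its kernel is $\langle N\rangle\QQ_N^{\times p}$.
This is the norm group of $L_\fN$, and also the group of elements that become $p$-th powers in $L_\fN$.
Note that $\log\zeta=m$.

Put $E=\cO_K^\times$ and $\cW=K^\times/K^{\times p}$.
Let $\cZ\subseteq\cW$ consist of the classes all of whose valuations are divisible by $p$.
It is an extension of $\cC[p]$ by $E/E^p$.
Let $\cY\subseteq\cW$ consist of the $x$ for which $K(x^{1/p})/K$ is unramified outside $N$.
Under Kummer duality, radicals in $\cW_{1-j}$ correspond to Galois groups on which $\Delta$ acts by $\omega^j$.

\begin{Th}\label{facts}
Let $i\in[1,p-4]$ be odd and $k=i+1$.
\begin{enumerate}
\item[(i)] $c_0=c_1=0$ and $c_k\le c_{-i}\le c_k+1$.
\item[(ii)] $(E/E^p)_j$ is a line if $j=1$ or if $j\ne0$ is even, and is zero otherwise.
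\item[(iii)] The class $\eta_k=\prod_a(1-\zeta^a)^{a^{p-1-k}}\in(E/E^p)_k$ is non-trivial if and only if $c_k=0$.
\item[(iv)] $|\cC_{-i}|=|B_{1,\omega^i}|_p^{-1}$, where $B_{1,\omega^i}=\frac1p\sum_{a=1}^{p-1}a\,\omega(a)^i$.
\end{enumerate}
\end{Th}

\begin{proof}
See \cite[Proposition~6.16, \S8.3, Theorems~10.9 and 15.7]{Was} for (i)--(iii), and \cite{MW} for (iv).
\end{proof}

For $j\ne1$, let $\varepsilon_j$ and $z_j$ be the dimensions of the kernels of $\log$ on $(E/E^p)_j$ and on $\cZ_j$.
Set $\varepsilon_1=0$.
Then $\varepsilon_j\in\{0,1\}$ vanishes unless $j\ne0$ is even, and
\begin{equation}\label{zj}
\varepsilon_j\le z_j\le\varepsilon_j+c_j\qquad(j\ne1).
\end{equation}

\begin{Lemma}\label{units}
Let $k\in[2,p-3]$ be even.
Then $z_k=0$ if and only if $\log U_k\ne0$, and in that case $\varepsilon_k=c_k=0$.
\end{Lemma}

\begin{proof}
We have $\log\eta_k=\log U_k$ and $\dim\cZ_k=1+c_k$.
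If $c_k=0$, then $\eta_k$ spans $\cZ_k$ and the assertion follows.
If $c_k>0$, then $z_k>0$, and $\log U_k=0$ because $\eta_k$ is trivial.
\end{proof}

\begin{Lemma}\label{local}
Let $D'/\QQ_p$ be finite and unramified, and let $x\in D'^\times$.
Adjoining $x^{1/p}$ to $D'(\zeta,N^{1/p})$ gives an unramified extension if and only if $x\in\langle N\rangle D'^{\times p}$.
\end{Lemma}

\begin{proof}
The group $\Gal(D'(\zeta)/D')\cong\Delta$ acts by $\omega$ on $\Gal(D'(\zeta,N^{1/p},x^{1/p})/D'(\zeta))$, but trivially on its unramified quotient.
So this extension is totally ramified.
The extension in the statement is therefore unramified only when it is trivial.
Now apply Kummer theory and use $p\nmid[D'(\zeta):D']$.
\end{proof}

Let $q\in\{p,p^2\}$ divide $N-1$, and put $M=\QQ(\zeta_q)$.
Embed $M$ in $\QQ_N$ by a prime $\fp\mid\fn$, and write $\sigma_b$ also for the automorphism $\zeta_q\mapsto\zeta_q^b$.
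Let $\psi$ be the $q$-th power residue character modulo $\fp$, and set $g_a=-\sum_{x\in\FF_N^\times}\psi(x)^{-a}\zeta_N^x$ for $0<a<q$.

\begin{Lemma}\label{gauss}
Let $n_a$ be integers with $\sum an_a\equiv0\pmod q$.
Then $J=\prod g_a^{n_a}$ lies in $M$ and is a unit outside $N$.
With braces denoting fractional parts,
\[
v(\sigma_bJ)=\sum_an_a\Bigl\{\frac{ab}q\Bigr\},\qquad
\log J=-\sum_an_a\log\Bigl(\Bigl(\frac{a(N-1)}q\Bigr)!\Bigr).
\]
\end{Lemma}

\begin{proof}
The map $\zeta_N\mapsto\zeta_N^t$ multiplies $g_a$ by $\psi(t)^a$.
Also $g_a\bar g_a=N$ and $\sigma_bg_a=g_{ab}$.
Choose $\varpi\in\QQ_N(\zeta_N)$ with $\varpi^{N-1}=-N$ and $\varpi\equiv\zeta_N-1\pmod{\varpi^2}$.
Stickelberger's congruence \cite[Chapter~1, \S2]{Lang} says that $g_a\equiv\varpi^d/d!\pmod{\varpi^{d+1}}$ for $d=a(N-1)/q$.
Multiply these congruences.
\end{proof}

Take $q=p$, an odd $i\in[1,p-4]$, and the $p$-adic exponents $n_a=\omega(a)^i$.
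This gives an element $J_i\in(K^\times\otimes\ZZ_p)_{-i}$ with
\begin{equation}\label{Ji}
v(J_i)=B_{1,\omega^i},\qquad\log J_i=-\log S_i.
\end{equation}

\section{\texorpdfstring{$p$-rank of the class group of $L$}{p-rank of the class group of L} via class field theory}\label{cft}

\subsection{Strings}
The material of this subsection goes back to \cite{Jau,Iim}; see also \cite[\S2]{Lec}.
We prove it in the form we need.
Put $\nu=\sum_{a=0}^{p-1}\tau^a$ and $\lambda=\sum_{a=1}^{p-1}\omega(a)^{-1}\tau^a$.
Then $\lambda$ is $\tau-1$ times a unit of $\ZZ_p[G]$, and it maps the $j$-th eigenspace into the $(j+1)$-st.
The ring $R=\ZZ_p[G]/(\nu)$ is a discrete valuation ring with uniformizer $\lambda$, and $pR=\lambda^{p-1}R$.

Let $\cB=\cA/\nu\cA$.
Since $L/K$ is ramified, the norm $\cA\to\cC$ is onto, so $\nu\cA$ is the image of $\cC$ in $\cA$.
Also $(\nu,\lambda^2)=(p,\lambda^2)$.
Hence
\begin{equation}\label{AB}
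\rk_p\cB\le r_L\le\rk_p\cB+r_K,\qquad\cB_0=\cA_0,\qquad\cB/\lambda^2\cB=\cA/(p,\lambda^2)\cA .
\end{equation}

The module $\cB$ is a direct sum of modules $Rx\cong R/\lambda^e$ with $x\in\cB_j$ for some $j$.
Indeed, an eigenvector with $e$ maximal generates a direct summand over $R$, and the projection onto it can be averaged over $\Delta$.
Fix such a decomposition.
We call $Rx$ a \emph{string} with \emph{head} $j$, \emph{length} $e$, and \emph{tail} $j+e-1$.
Modulo $p$ it has dimension $\min(e,p-1)$, and its characters are $\omega^j,\omega^{j+1},\dots$.
Let $d_j$ be the number of strings with head $j$.

\begin{Lemma}\label{heads}
We have $d_1=0$, $d_j=1+z_j$ if $j=0$ or $j\ne1$ is odd, and $d_j=z_j$ if $j\ne0$ is even.
For $j\ne1$, the class field of $(\cB/\lambda\cB)_j$ is $L(\cY_{1-j}^{1/p})$.
\end{Lemma}

\begin{proof}
Let $H/L$ be the class field of $(\cB/\lambda\cB)_j$.
The group $\Gal(H/K)$ is a central extension of the cyclic group $G$, so it is abelian.
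Its inertia groups embed in $G$.

\underline{Case 1: $j\ne1$.}
Separating eigenspaces gives $H=LH'$, where $\Gal(H'/K)$ is elementary abelian with $\Delta$ acting by $\omega^j$.
The inertia group above $p$ is $\Delta$-stable, so it lies in the $\omega$-eigenspace.
Thus $H'/K$ is unramified outside $N$.
Conversely, every such $H'$ becomes unramified over $L$ by Abhyankar's lemma.
This identifies $H$, and shows that $d_j=\dim(\Cl_N/p)_j$ for the ray class group $\Cl_N$ of $K$ modulo $N$.
In the exact sequence
\[
\cZ\longrightarrow(\cO_K/N)^\times/p\longrightarrow\Cl_N/p\longrightarrow\cC/p\longrightarrow0
\]
the second term is the regular representation of $\Delta$, and the first map has kernel of dimension $z_j$ on $\cZ_j$.
Hence $d_j=c_j+1-\dim\cZ_j+z_j=1-\dim(E/E^p)_j+z_j$.

\underline{Case 2: $j=1$.}
Since $c_1=0$, the group $\Gal(H/K)$ is generated by inertia groups and has exponent $p$.
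Its radical lies in $\cW_0=\QQ^\times/\QQ^{\times p}$, hence in $\langle N,p\rangle$.
Lemma~\ref{local} forces it to be $\langle N\rangle$, so $H=L$.
\end{proof}

\begin{Lemma}\label{tails}
The number of strings with tail $j$ is $\dim(\cB^G)_j$, and this is at most $1+\varepsilon_{j+1}+c_{j+1}$.
If $j\ne0$ and $\varepsilon_{j+1}=c_{j+1}=0$, then $(\cB^G)_j$ is generated by $[\fN]_j$.
\end{Lemma}

\begin{proof}
The group $\cB^G$ is the sum of the socles of the strings.
Let $\cA^{\rm st}\subseteq\cA^G$ consist of the classes of $G$-invariant ideals.
We bound the three steps of the filtration $0\subseteq\cA^{\rm st}/\nu\cA\subseteq\cA^G/\nu\cA\subseteq\cB^G$.

The first step is generated by the ramified primes.
For $j\ne0$ its $j$-part is generated by $[\fN]_j$.
Since $\prod_a\sigma_a\fN=(N^{1/p})$, we have $[\fN]_0=0$.
So the $0$-part has dimension at most one, and vanishes if $p\mid m$.

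For the second step, tensor ideals and elements with $\ZZ_p$, and write $\fa^\lambda=(y)$ for $[\fa]\in\cA^G$.
By Hilbert's Theorem~90, $[\fa]\mapsto\Norm_{L/K}y$ embeds $(\cA^G/\cA^{\rm st})_j$ in the $(j+1)$-part of $(E\cap\Norm_{L/K}L^\times)/\Norm_{L/K}\cO_L^\times$.
Norms lie in the kernel of $\log$, so for $j\ne0$ the dimension is at most $\varepsilon_{j+1}$.
For $j=0$ it is at most one, and it vanishes if $p\nmid m$ because $\log\zeta=m$.

Finally, $\lambda$ embeds the $j$-part of the third step in $(\nu\cA)_{j+1}$, which has rank at most $c_{j+1}$.
\end{proof}

\begin{Lemma}\label{short}
Suppose that $d_j=1$, and let $x$ span $\cY_{1-j}$.
If $\log x\ne0$, the string with head $j$ has length one.
The converse holds if $j\ne0$ and $\varepsilon_{j+1}=c_{j+1}=0$.
\end{Lemma}

\begin{proof}
The length is one exactly when $(\cB^G)_j\to(\cB/\lambda\cB)_j$ is non-zero.
The image of $[\fN]_j$ is the Frobenius of $\fN$ in $L(x^{1/p})$, which is trivial exactly when $\log x=0$.
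Apply Lemma~\ref{tails}.
\end{proof}

\subsection{Strings with non-zero head}
Part (i) below is essentially contained in \cite{Lec,SS}.

\begin{prop}\label{pair}
Let $i\in[1,p-4]$ be odd, and put $j=-i$ and $k=i+1=1-j$.
\begin{enumerate}
\item[(i)] Suppose that $c_j=0$.
Then $d_j=1$ and $d_k=\varepsilon_k$.
A non-trivial $x$ in $\cY_j$ or in $\cY_k$ satisfies $\log x=0$ if and only if $\log S_i=0$.
\item[(ii)] Suppose that $c_j>0$.
If $\log S_i\ne0$, then $z_j=0$, $d_k=c_k$, and the string with head $j$ has length one.
Conversely, if $z_j=z_k=0$, then $\log S_i\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $c_k=0$ and $\cZ_j=0$, which gives $d_j$ and $d_k$.
By Theorem~\ref{facts}(iv), $p\nmid v(J_i)$.
An element of $\cY_j$ differs from a power of $J_i$ by an element of $\cZ_j$.
So $\cY_j\subseteq\langle J_i\rangle$, and \eqref{Ji} settles this case.

Now let $x\in\cY_k$ be non-trivial.
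Then $p\nmid v(x)$, since otherwise $K(x^{1/p})/K$ would be unramified, contradicting $c_j=0$.
The Hilbert symbols $(x,J_i)$ of order $p$ are trivial away from $N$, because there $J_i$ is a unit and $K(x^{1/p})$ is unramified.
The $p-1$ symbols above $N$ are equal, by Galois equivariance and $j+k=1$.
By the product formula they are trivial.
The formula for the tame symbol now gives $v(x)\log J_i=v(J_i)\log x$.

(ii) Here $p\mid v(J_i)$, so $J_i\in\cZ_j$.
Up to a unit of $\ZZ_p$, the divisor of $J_i$ is $|\cC_j|$ times the $j$-component of $\fn$.
As $(E\otimes\ZZ_p)_j=0$, it follows that $J_i$ is non-trivial in $\cW$ if and only if $[\fn]_j$ generates $\cC_j$.
Choose a non-trivial $x\in\cY_k\cap\cZ_k$; it exists because $c_j>0$.
When $c_j=1$, the class $[\fn]_j$ generates $\cC_j$ if and only if $\fn$ is inert in $K(x^{1/p})$, that is, $\log x\ne0$.

If $\log S_i\ne0$, then $J_i$ is non-trivial, so $c_j=1$ and $\log x\ne0$.
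Thus $\cZ_j=\langle J_i\rangle$, $z_j=0$, and $d_k=z_k=\dim\cZ_k-1=c_k$.
Lemma~\ref{short} gives the length.
Conversely, $z_j=0$ forces $c_j=1$, and $z_k=0$ forces $\log x\ne0$.
Then $J_i$ is non-trivial, and $\log J_i\ne0$ because $z_j=0$.
\end{proof}

\subsection{The string with head zero}
Since $\cZ_0=0$, exactly one string has head $0$.
Let $e_0$ be its length.

\begin{prop}\label{zero}
We have $e_0\ge2$ if and only if $\log S_*=0$.
If $p\ge5$ and $\log U_2\ne0$, then $e_0\ne2$.
\end{prop}

\begin{proof}
Let $D$ be the subfield of degree $p$ of $\QQ(\zeta_N)$.
The class field of $(\cB/\lambda\cB)_0$ is $LD$.
Let $\rho\in\Gal(D/\QQ)$ be induced by $\zeta_N\mapsto\zeta_N^a$ with $\log a=1$, and put
\[
\xi=\Norm_{\QQ(\zeta_N)/D}(1-\zeta_N),\qquad
y=\prod_{i=0}^{p-1}\rho^i(\xi)^i=\prod_{a=1}^{N-1}(1-\zeta_N^a)^{\log a},
\]
with exponents taken in $[0,p-1]$.
Then $\rho(y)/y=\xi^p/N$.
Hence $H=LD(y^{1/p})$ is Galois over $\QQ$, and $\Gal(H/K)$ is non-abelian of order $p^3$.
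The extension $H/L$ has degree $p^2$, so it is abelian.
It is unramified outside $p$, since $y$ is a unit outside $N$ and has valuation $p(p-1)/2$ at the prime of $D$ above $N$.

\smallskip
\emph{Claim:} $e_0\ge2$ if and only if $H/L$ is unramified.
In that case $H$ is the class field of the quotient $Q$ of $\cB$ obtained by reducing the string with head $0$ modulo $\lambda^2$.

\emph{Justification:}
If $H/L$ is unramified, its group is a quotient of $\cA$ with characters $1$ and $\omega$, so it is killed by $p$.
The element $\lambda$ maps it onto the $\omega$-eigenspace $\Gal(H/LD)$, and $\lambda^2$ kills it.
By \eqref{AB} we get $(\lambda\cB/\lambda^2\cB)_1\ne0$, that is, $e_0\ge2$.

Conversely, let $e_0\ge2$ and let $H'$ be the class field of $Q$.
Inertia at $N$ shows that $\Gal(H'/K)\cong Q\rtimes G$, which is non-abelian of exponent $p$.
The group $\Gal(KD/D)$ acts on $\Gal(H'/KD)$ by $\omega$.
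So $H'=KD(N^{1/p},y'^{1/p})$ with $y'\in D^\times$.
Since $\rho$ acts non-trivially on the radical, we may assume that $\rho(y')/y'\in N^{-1}D^{\times p}$.
Then $y'/y$ is $\rho$-invariant modulo $p$-th powers.
As $\zeta\notin D$, Hilbert's Theorem~90 allows us to take $y'=cy$ with $c\in\QQ^\times$.
Because $H'/L$ is unramified, all valuations of $c$ away from $N$ are divisible by $p$; at $p$ this uses Lemma~\ref{local}.
Thus $H'=H$, which proves the claim.

\smallskip
By Lemma~\ref{local}, it remains to decide whether $y\in\langle N\rangle D'^{\times p}$ for every completion $D'$ of $D$ above $p$.
Let $\phi$ be the Frobenius $\zeta_N\mapsto\zeta_N^p$.
For a unit $u$ of $\ZZ[\zeta_N]\otimes\ZZ_p$, define $\partial u\in\ZZ[\zeta_N]/p$ by $u^p/\phi(u)\equiv1-p\,\partial u\pmod{p^2}$.
Then $\partial$ is a homomorphism and $\partial(1+pt)=t^p$.
In each completion it therefore identifies the units modulo $p$-th powers with the residue field.
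In particular $\partial N=m$.

Let $z\ne1$ be an $N$-th root of unity.
The binomial theorem and the identity $\sum_{t=0}^{N-1}tz^{pt}=N/(z^p-1)$ give
\[
\partial(1-z)=\frac1{1-z^p}\sum_{i=1}^{p-1}\frac{z^i}i=-\sum_{i=1}^{p-1}\sum_{t=0}^{N-1}\frac ti\,z^{pt+i}.
\]
Put $\Lambda=\sum_a(\log a)\zeta_N^a$.
The sum $\sum_a(\log a)\zeta_N^{an}$ equals $\Lambda+\log n$ if $N\nmid n$, and $0$ otherwise.
Since $pt+i\equiv p(t-im)\pmod N$, we obtain
\[
-\partial y=\sum_{i=1}^{p-1}\frac1i\sum_{t\ne im}t\,\bigl(\Lambda+\log p+\log(t-im)\bigr).
\]
Here $\sum_{t\ne im}t\equiv-im\pmod p$.
Let $u\in[1,N-1]$ be the residue of $t-im$.
Then $t=u+im$ for $u<N-im$, and $t=u+im-N$ otherwise.
Using $\sum_u\log u=0$ and $\log(-1)=0$, we find
\[
\sum_{t\ne im}t\log(t-im)=\sum_{u=1}^{N-1}u\log u-\log\bigl((im)!\bigr).
\]
The first term on the right does not depend on $i$, and $\sum_i1/i=0$ in $\FF_p$.
Therefore
\[
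-\partial y=m(\Lambda+\log p)-\log S_{p-2}.
\]
If $p\mid m$, the condition on $y$ is $\partial y=0$, which means $\log S_{p-2}=0$.
If $p\nmid m$, the condition is that $\partial y$ lie in $\FF_p$ in every residue field, that is, $\phi\Lambda=\Lambda$.
Since $\phi\Lambda=\Lambda+\log p$, this means $\log p=0$.
The first assertion follows.

Now let $p\ge5$ and $\log U_2\ne0$, and suppose that $e_0=2$.
At the prime of $D$ above $N$, the element $\xi$ is a uniformizer and $\rho^i(\xi)/\xi\equiv f'^{\,i}$ for some $f'$ of order $p$.
Both $\sum_{i<p}i$ and $\sum_{i<p}i^2$ are divisible by $p$, so $y$ is a local $p$-th power there.
Also $\fN$ splits in $LD$, because $[\fN]_0=0$.
Hence $\fN$ splits completely in $H$.
By Lemmas~\ref{units} and \ref{tails}, $(\cB^G)_1$ then maps to zero in $Q$.
But it contains the socle of the string with head $0$, a contradiction.
\end{proof}

\subsection{Upper and lower bounds}
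Let $d$ be the number of strings, and $d'$ the number of those of length at least two.
By Lemma~\ref{heads} and \eqref{AB},
\begin{equation}\label{count}
d=\frac{p-1}2+\sum_{j\ne1}z_j,\qquad d+d'\le r_L\le d+(p-2)d'+r_K .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
If $d'=0$, then $\lambda(\cA/p)=\lambda^2(\cA/p)$ by \eqref{AB}, so $\lambda(\cA/p)=0$ and $r_L=d$.
Thus $r_L=\frac{p-1}2$ if and only if $d'=0$ and $z_j=0$ for all $j\ne1$.

Suppose that these conditions hold.
Lemma~\ref{units} shows that every $\log U_k$ is non-zero, and that $\varepsilon_k=c_k=0$ for all even $k$.
Proposition~\ref{zero} gives $\log S_*\ne0$.
Let $i\le p-4$ be odd.
If $c_{-i}=0$, then $\log S_i\ne0$ by Lemma~\ref{short} and Proposition~\ref{pair}(i).
If $c_{-i}>0$, the same follows from Proposition~\ref{pair}(ii).

Conversely, suppose that none of the numbers is a $p$-th power.
Then $z_k=0$ for even $k$, so no string has a non-zero even head.
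For odd $j\ne1$, Proposition~\ref{pair} and Lemma~\ref{short} show that $z_j=0$ and that the string with head $j$ has length one.
Finally $e_0=1$ by Proposition~\ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Lemma~\ref{units} and \eqref{zj} give $\alpha\le\sum_{j\ne1}z_j\le\alpha+r_K$.
In view of \eqref{count}, the first assertion follows once we show that $d'\le\beta+\gamma+r_K$.

The head $0$ contributes to $d'$ exactly when $\log S_*=0$.
Group the other heads in pairs $j=-i$, $k=i+1$.
If $\log S_i\ne0$, the pair contributes at most $c_k$, by Proposition~\ref{pair} and Lemma~\ref{short}.
If $\log S_i=0$, it contributes at most $d_j+d_k\le1+\varepsilon_k+c_j+c_k$, and $\varepsilon_k=1$ implies $\log U_k=0$.
Summing gives the required bound.

Now let $p$ be regular, so that $\varepsilon_k=1$ exactly when $\log U_k=0$.
Suppose that $\log S_i=0$, and apply the converse in Lemma~\ref{short}.
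If $\log U_{i+1}=0$, there is a string with head $i+1$, and it has length at least two because $\varepsilon_{i+2}=0$.
The string with head $-i$ has length at least two unless $\varepsilon_{1-i}=1$, which means $i\ge3$ and $\log U_{p-i}=0$.
Hence $d'\ge\beta+\gamma-\gamma'$.
\end{proof}

\subsection{A quadratic lower bound}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $\cB_0=\cA_0$, exactly $r_F$ strings contain the trivial character modulo $p$.
In particular $r_F\le d\le p-2+r_K$, so $s\le p-2$.
Each of these strings has head $-a$ and length $a+b+1$, for some $0\le a\le p-3$ and $b\ge0$.
Its tail is $b$.

Let $X\ge1$ and $Y\ge0$ be integers with $X+Y\le p-2$.
The $p$-rank of such a string is
\[
1+\min(a+b,p-2)\ge1+X+Y-\max(X-a,0)-\max(Y-b,0).
\]
Every other string has $p$-rank at least one.
By Lemma~\ref{tails},
\begin{equation}\label{sum}
r_L\ge d+r_F(X+Y)-\sum_{0\le a<X}(X-a)d_{-a}-\sum_{0\le b<Y}(Y-b)(1+\varepsilon_{b+1}+c_{b+1}).
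\end{equation}
Here $d_{-a}\le1+c_{-a}$ if $a$ is zero or odd, and $d_{-a}\le\varepsilon_{-a}+c_{-a}$ otherwise.
The terms involving the $c_j$ total at most $r_K(X+Y)$.
Each $\varepsilon_k$ occurs at most once in the two sums, and $d\ge\frac{p-1}2+\sum_k\varepsilon_k$.
We may therefore replace $d$ by $\frac{p-1}2$, lower the coefficient of each $\varepsilon_k$ that occurs by one, and then use $\varepsilon_k\le1$.
The two sums become
\[
\frac{X(X+1)}2-\Bigl\lfloor\frac{X-1}2\Bigr\rfloor=\Bigl\lfloor\frac{X^2}2\Bigr\rfloor+1,
\qquad
\frac{Y(Y+1)}2+\sum_{\substack{0<b<Y\\ b\text{ odd}}}(Y-b-1)=\Bigl\lceil\frac{3Y^2}4\Bigr\rceil .
\]
Thus
\[
r_L-\frac{p-1}2\ge s(X+Y)-\Bigl\lfloor\frac{X^2}2\Bigr\rfloor-\Bigl\lceil\frac{3Y^2}4\Bigr\rceil-1 .
\]

Take $X=\lceil s/2\rceil$ and $Y=\lfloor s/2\rfloor$.
For $s=1,2,3,4,5$ the right side is $0,2,5,10,17$.
For $s\ge6$ it is at least $\frac{11}{16}s^2-\frac54\ge\frac23(s^2-1)$.
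This proves the theorem except when $s=3$, where we need $6$ in place of $5$.
If $p\ge7$, the choice $X=Y=2$ gives $6$.
If $p=5$, then $r_F=3$ forces $d=3$, and \eqref{sum} with $X=2$, $Y=1$ reads $r_L\ge3+9-3-1=8$.
\end{proof}

\begin{cor}\label{five}
Let $p=5$.
If $r_F=1,2,3$, then $r_L\ge2,4,8$ respectively.
Moreover, $r_L=3$ if and only if $\alpha=1$ and $\beta=0$.
\end{cor}

\begin{proof}
The inequalities are Theorem~\ref{C}.
Since $\gamma'=0$, Theorem~\ref{B} settles the case $\alpha=1$.
If $\alpha=0$, there are two strings, with heads $0$ and $3$, and $r_L=3$ requires their lengths to be $(2,1)$ or $(1,2)$.
The first is excluded by Proposition~\ref{zero}.
In the second both tails are $0$, which contradicts Lemma~\ref{tails}.
\end{proof}

\section{\texorpdfstring{Distribution of the $p$-rank}{Distribution of the p-rank} via spin symbols}\label{spins}

In this section we assume (SC).
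We adapt the method of \cite{FIMR} and of P.~Koymans--D.~Milovic \cite{KM} to $p$-th power residue symbols; cubic spins were treated in \cite{KU}.
Implied constants may depend on $p$ and on the auxiliary choices made below.

\subsection{Joint spins}
Let $q\in\{p,p^2\}$, $M=\QQ(\zeta_q)$, $n=[M:\QQ]$, and $\Gamma=(\ZZ/q)^\times$.
By Chevalley's theorem \cite{Che}, there is an integer $\ff$ divisible by $q^2$ such that every unit of $M$ congruent to $1$ modulo $\ff$ is a $p$-th power.
For each ray class $\kappa$ modulo $\ff$, choose a prime $\fa_\kappa\in\kappa^{-1}$ of degree one, in such a way that the norms are distinct.
Put $\fF=\ff\prod_\kappa\Norm\fa_\kappa$.

For an ideal $\fb\in\kappa$ prime to $\fF$, let $w_\fb\equiv1\pmod\ff$ generate $\fa_\kappa\fb$.
It is unique up to $p$-th powers of units.
It is also a local $p$-th power above $p$.
So the $p$-th power residue symbol satisfies $\leg{w}{w'}=\leg{w'}{w}$ for such generators and their conjugates.

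Let $\Sigma$ contain one element of each pair $\{b,b^{-1}\}$ in $\Gamma\setminus\{\pm1\}$.
For a prime $\fp\nmid\fF$ of degree one and $b\ne1$, define $t_b\in\FF_p$ by $\leg{\sigma_bw_\fp}{\fp}=\zeta^{t_b}$.

\begin{Th}\label{joint}
Assume \textup{(SC)}.
As $\fp$ runs over the primes of degree one in any ray class modulo $\fF$, ordered by norm, the vector $(t_b)_{b\in\Sigma}$ is equidistributed in $\FF_p^\Sigma$.
\end{Th}

Fix a non-empty set $\Sigma'\subseteq\Sigma$, integers $0<e_b<p$ for $b\in\Sigma'$, and a ray class character $\chi_0$ modulo $\fF$.
Put
\[
\spin(\fb)=\chi_0(\fb)\prod_{b\in\Sigma'}\leg{\sigma_bw_\fb}{\fb}^{e_b},
\]
and $\spin(\fb)=0$ if $\fb$ is not prime to $\fF$.
By \cite[Proposition~5.2]{FIMR} (see also \cite[\S2]{KM}), any bounded function on ideals that satisfies the estimates of the next two lemmas has sum $O(x^{1-\theta})$ over the primes of norm at most $x$, for some $\theta>0$.
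Theorem~\ref{joint} then follows from orthogonality of characters.

\begin{Lemma}\label{typeI}
There is $\theta_1>0$ such that $\sum_{\Norm\fb\le x,\ \fd\mid\fb}\spin(\fb)\ll x^{1-\theta_1}$, uniformly in $\fd$.
\end{Lemma}

\begin{proof}
Put $T=x^{1/n}$ and let $\eta>0$ be small.
We may assume that $\fd$ is prime to $\fF$ and, by the trivial bound, that $\Norm\fd\le T^\eta$.
Fix $\kappa$, and take $w=w_\fb$ in the usual fundamental domain for the units congruent to $1$ modulo $\ff$.
This domain is cut out by linear inequalities in the real logarithms of the $|\sigma w|$, and all conjugates of $w$ are $O(T)$.
Fix also the class of $w$ modulo $\fF^2$.
This fixes $\chi_0(\fb)$, and it fixes $w$ modulo $p$-th powers at each place dividing $\fF$.

Write $w=t+u$ with $t\in\ZZ$ and $u\in\bigoplus_{i=1}^{n-1}\ZZ\zeta_q^i$.
For fixed $u$, Rolle's theorem shows that the archimedean conditions confine $t$ to $O(1)$ intervals of length $O(T)$.
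Put
\[
\Pi=\prod_{b\in\Sigma'}(\sigma_bu-u)^{e_b},\qquad P(u)=\prod_{b\in\Sigma'}\Norm(\sigma_bu-u).
\]
The linear factors $(\sigma_{ab}-\sigma_a)u$ of $P$ are pairwise non-proportional, by the linear independence of automorphisms and the choice of $\Sigma$.
Hence the singular locus of $P=0$ has codimension at least two in affine $(n-1)$-space.
Let $R_u$ be the product of the primes modulo which $u$ lies on that locus.

\smallskip
\emph{Claim:} For all but $O(T^{n-1-\eta/2})$ values of $u$, we have $R_u\le T^\eta$, and $P(u)$ is not of the form $hz^p$ with integers $z$ and $1\le h\le(\fF T^{2\eta})^p$.

\emph{Justification:}
By the geometric sieve \cite[Theorem~3.3]{Bha}, the number of $u$ lying on the singular locus modulo some prime above $T^\eta$ is $O(T^{n-1-\eta}+T^{n-2})$.
For any other $u$ with $R_u>T^\eta$, the number $R_u$ has a divisor $r\in(T^\eta,T^{2\eta}]$.
Each $r$ accounts for $O(T^{n-1}r^{-3/2})$ values of $u$, and the sum over $r$ is acceptable.
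Next fix $h$.
Let $\ell\nmid h$ be a large prime that splits completely in $M$.
By Weil's bound, $P(u)/h$ is not a $p$-th power modulo $\ell$ for at least half of the classes $u$ modulo $\ell$.
The large sieve in $n-1$ variables, with the primes $\ell\le T^{1/2}$, leaves $O(T^{n-3/2+\eta})$ values of $u$.
Summing over $h$ proves the claim when $\eta$ is small.

\smallskip
Fix one of the remaining $u$; in particular $\Pi\ne0$.
Since $\sigma_bw\equiv\sigma_bu-u\pmod\fb$, the reciprocity law gives
\[
\spin(\fb)=\chi_0(\fb)\leg{\Pi}{\fb}=\epsilon\prod_{\fl\mid\Pi,\ \fl\nmid\fF}\leg{t+u}{\fl}^{v_\fl(\Pi)},
\]
where $|\epsilon|=1$ and $\epsilon$ does not depend on $t$.
Split $t$ into classes modulo $r=\fF^2R_u\Norm\fd\ll T^{2\eta}$.
On each class the condition $\fd\mid\fb$ and the factors with $\fl\mid r$ are constant.

Let $\ell\mid P(u)$ be a prime not dividing $r$.
Exactly one linear factor of $P$ vanishes at $u$ modulo a given prime above $\ell$.
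So exactly one prime $\fl\mid\ell$ divides $\Pi$, and it has degree one.
Its factor is a translate of a Dirichlet character modulo $\ell$, which has order $p$ unless $p\mid v_\ell(P(u))$.
By the claim, at least one of these characters has order $p$.

On a progression $t=t_0+rt'$, the summand is therefore a constant times $\chi(t'+t_1)$, where $\chi$ has order $p$ and modulus at most $P(u)\le T^{O(1)}$.
By (SC), each $u$ contributes $O(T^{1-\delta+2\eta})$, with $\delta$ independent of $\eta$.
Take $\eta<\delta/3$.
\end{proof}

\begin{Lemma}\label{typeII}
There is $\theta_2>0$ such that, for $x\le y$ and coefficients $|\alpha_\fb|,|\beta_\fc|\le1$,
\[
\sum_{\Norm\fb\le x}\sum_{\Norm\fc\le y}\alpha_\fb\beta_\fc\spin(\fb\fc)\ll_\epsilon(xy)^{1+\epsilon}x^{-\theta_2}.
\]
\end{Lemma}

\begin{proof}
All ideals here are prime to $\fF$.
Fix the classes of $\fb$ and $\fc$ modulo $\ff$.
Then $w_{\fb\fc}$ may be taken to be $w_\fb w_\fc$ times a fixed $\fF$-unit.
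By reciprocity and Galois equivariance, $\leg{\sigma_bw_\fc}{\fb}$ equals $\leg{\sigma_b^{-1}w_\fb}{\fc}^b$ up to roots of unity depending on only one of $\fb,\fc$.
(No $\fa_\kappa$ is a non-trivial conjugate of any $\fa_{\kappa'}$, so the symbols at these primes are non-zero.)
After changing the coefficients, we may thus replace $\spin(\fb\fc)$ by
\[
\chi_\fb(\fc)=\prod_{b\in\Sigma'}\leg{\sigma_b(w_\fb)\,\sigma_b^{-1}(w_\fb)^b}{\fc}^{e_b},
\]
where $b$ is represented in $[1,q-1]$.
This is a ray class character of modulus dividing $\fF\Norm\fb$.

Call the resulting sum $\Omega$.
Apply H\"older's inequality with an integer exponent $k$, expand the $k$-th power of the inner sum by multiplicativity, and apply the Cauchy--Schwarz inequality.
This gives
\[
|\Omega|^{2k}\ll x^{2k-2}y^{k+\epsilon}\sum_{\Norm\fb_1,\Norm\fb_2\le x}\Bigl|\sum_{\Norm\fc\le y^k}\chi_{\fb_1}\overline{\chi_{\fb_2}}(\fc)\Bigr|.
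\]
There are $O(x^{1+\epsilon})$ pairs for which $\Norm(\fb_1\fb_2)$ is squarefull.
For any other pair, some prime $\fl\mid\fb_1\fb_2$ has prime norm dividing $\Norm(\fb_1\fb_2)$ exactly once.
Then $\chi_{\fb_1}\overline{\chi_{\fb_2}}$ is ramified at $\sigma_b\fl$ for $b\in\Sigma'$, so it is non-principal.
By the P\'olya--Vinogradov inequality for $M$, the inner sum is $O(x^{A}y^{k(1-1/n)})$, with $A$ independent of $k$.
For $k\ge n(A+1)$ we conclude that $|\Omega|^{2k}\ll x^{2k-1}y^{2k+2\epsilon}$.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
If $p\mid h^+$, then $c_k>0$ for some even $k$.
By Lemma~\ref{units} we have $\alpha\ge1$ for every $N$, and Theorem~\ref{B} applies.
This does not use (SC).

Suppose that $p\nmid h^+$.
We use $q=p$ to count the primes $N\not\equiv1\pmod{p^2}$, and $q=p^2$ to count the others.
Each $N\equiv1\pmod q$ lies below $n$ primes $\fp$ of $M$, so we may count these instead, defining $\log$ by means of $\fp$.
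Write $\approx$ for equality in $\FF_p$ up to a function of the ray class of $\fp$ modulo $\fF$.
For example, $\log x\approx0$ for a fixed $\fF$-unit $x$.

With $w=w_\fp$ we have $t_b=\log\sigma_bw$.
Reciprocity and the identity $\Norm w=N\cdot\Norm\fa_\kappa$ give
\[
t_b\approx b\,t_{b^{-1}},\qquad t_{-1}\approx0,\qquad\log w\approx-\sum_{b\ne1}t_b .
\]
Let $J$ be as in Lemma~\ref{gauss}, and put $\theta(b)=v(\sigma_bJ)$.
By A.~Weil's theorem \cite{Weil}, $\fp\mapsto J$ is a Hecke character of modulus $q^2$.
Hence $J/\prod_b\sigma_b^{-1}(w)^{\theta(b)}$ is an $\fF$-unit depending only on $\kappa$.
It follows that
\[
\log J\approx\sum_{b\in\Sigma}\Theta(b)\,t_b,\qquad
\Theta(b)=\theta(b^{-1})-\theta(1)+b^{-1}\bigl(\theta(b)-\theta(1)\bigr)\in\FF_p .
\]
For $q=p$, identities of this type are due to Lecouturier \cite{Lec}.
Since $\Theta(b^{-1})=b\,\Theta(b)$ and $\Theta(\pm1)=0$, functions of this form that are linearly independent on $\Gamma$ remain so on $\Sigma$.

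\smallskip
\emph{Claim:} Consider the numbers $\log S_i$ for the odd $i\le p-4$ with $c_{-i}=0$, together with $\log S_{p-2}$ if $q=p^2$.
On each ray class modulo $\fF$ they are independent and uniformly distributed.

\emph{Justification:}
For $S_i$, take $n_{aq/p}=a^{pi}$ for $0<a<p$, and all other exponents zero.
Then $\log J=-\log S_i$ and $\theta(b)\equiv b^{-i}B_{1,\omega^i}\pmod p$, so
\[
\Theta(b)=B_{1,\omega^i}\,(b^i+b^{-1-i}-1-b^{-1}).
\]
The coefficient $B_{1,\omega^i}$ is non-zero in $\FF_p$, and the character $b^i$ occurs for no other index.
So these functions are linearly independent.
They depend only on $b$ modulo $p$.

For $S_{p-2}$ with $q=p^2$, take $n_1=p$ and $n_{ap}=a^{p-2}$ for $0<a<p$.
The congruence in Lemma~\ref{gauss} holds, and $\log J=-\log S_{p-2}$.
Now $\theta(b(1+p))-\theta(b)\equiv b\pmod p$, whence
\[
\Theta(b(1+p))-\Theta(b)=1-b^{-1}.
\]
This $\Theta$ does not factor through $(\ZZ/p)^\times$, so it is independent of the others.
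The claim follows from Theorem~\ref{joint}.

\smallskip
It remains to treat the other conditions in Theorem~\ref{A}.
All $\eta_k$ are non-trivial, since $p\nmid h^+$.
If $c_{-i}>0$, then $c_{-i}=1$ by Theorem~\ref{facts}(i); let $x_i$ span $\cZ_{-i}$.
Provided that $\log U_{i+1}\ne0$, Proposition~\ref{pair}(ii) shows that $\log S_i\ne0$ if and only if $\log x_i\ne0$.
So the remaining conditions say that $\log x\ne0$, where $x$ runs over the $\eta_k$, the $x_i$, and also $p$ when $q=p$.

These elements and $\zeta$ are non-trivial and lie in distinct eigenspaces of $\cW$.
They are therefore independent, and those other than $\zeta$ stay independent over $\QQ(\zeta_{p^2})=K(\zeta^{1/p})$.
Their $p$-th roots generate a subfield of the ray class field modulo $\fF$.
By the Chebotarev density theorem the remaining conditions hold independently, each with probability $1-1/p$.
When $q=p$ they are also independent of the restriction $\log\zeta\ne0$, which expresses $N\not\equiv1\pmod{p^2}$.
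Together with the claim, this shows that the $p-2$ conditions of Theorem~\ref{A} hold simultaneously with density $(1-1/p)^{p-2}$ in both cases. \qed

\smallskip
For $p=5$, the same argument and Corollary~\ref{five} show that, under (SC), the value $r_L=3$ has density $\frac15\bigl(\frac45\bigr)^2=\frac{16}{125}$.

\begin{thebibliography}{AGKNS}
\bibitem[AGKNS]{AGKNS} U.~Asarhasa, R.~Gambheera, D.~Kundu, E.~Nunez Lon-wo, and A.~Sheth, \emph{On the $p$-ranks of class groups of certain Galois extensions}, arXiv:2408.04481.
\bibitem[Bha]{Bha} M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.
\bibitem[CE]{CE} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.
\bibitem[Che]{Che} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.
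\bibitem[FIMR]{FIMR} J.~B. Friedlander, H.~Iwaniec, B.~Mazur, and K.~Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.
\bibitem[Ger]{Ger} F.~Gerth III, \emph{On $3$-class groups of certain pure cubic fields}, Bull. Austral. Math. Soc. \textbf{72} (2005), 471--476.
\bibitem[Iim]{Iim} K.~Iimura, \emph{On the $l$-rank of ideal class groups of certain number fields}, Acta Arith. \textbf{47} (1986), 153--166.
\bibitem[Jau]{Jau} J.-F. Jaulent, \emph{Unit\'es et classes dans les extensions m\'etab\'eliennes de degr\'e $n\ell^s$ sur un corps de nombres alg\'ebriques}, Ann. Inst. Fourier \textbf{31} (1981), no.~1, 39--62.
\bibitem[KM]{KM} P.~Koymans and D.~Milovic, \emph{Joint distribution of spins}, arXiv:1809.09597.
\bibitem[KU]{KU} P.~Koymans and P.~V. Uttenthal, \emph{Elliptic curves and spin}, arXiv:2407.15644.
\bibitem[Lan]{Lang} S.~Lang, \emph{Cyclotomic fields I and II}, Graduate Texts in Mathematics 121, Springer, 1990.
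\bibitem[Lec]{Lec} E.~Lecouturier, \emph{Sur le $p$-rang du groupe des classes de $\QQ(N^{1/p})$}, arXiv:1602.02705.
\bibitem[MW]{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\QQ$}, Invent. Math. \textbf{76} (1984), 179--330.
\bibitem[SS]{SS} K.~Schaefer and E.~Stubley, \emph{Class groups of Kummer extensions via cup products in Galois cohomology}, arXiv:1806.00517.
\bibitem[Was]{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.
\bibitem[Wei]{Weil} A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.
\end{thebibliography}
\end{document}
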